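# Coverings across horizontal divisors over the integers: the exact obstruction, and a counterexample to a conjecture of Shimizu and Yamaguchi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi proved that, under a normal crossings condition at the prime 2, the kernel of $\pi_1(X\setminus D)\to\pi_1(X)$ is perfect for a horizontal divisor $D$. We determine exactly which finite groups occur as images of this kernel. This extends his theorem from solvable coverings to the largest possible class of Galois groups. We also weaken his hypotheses and give a necessary and sufficient condition for perfectness. Finally, we construct étale $A_n$-coverings of the complement of three sections of $\mathbb P^1_{\mathbb Z}$ that are disjoint above any prescribed finite set of primes. This disproves a conjecture of Shimizu and Yamaguchi.

## 1. Introduction

### 1.1. Setting and previous results

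A *pair* $(X,D)$ consists of a connected locally Noetherian scheme $X$ and an effective Cartier divisor $D$, such that $X$ is regular at every point of $D$ and every prime component of $D$ dominates $\operatorname{Spec}\mathbb Z$. Put
$$U=X\setminus D,\qquad K=\ker\bigl(\pi_1(U)\to\pi_1(X)\bigr),$$
where $\pi_1$ is the étale fundamental group. The symbol $X'$ always denotes a connected finite étale covering of $X$, and $D',U'$ denote the pullbacks of $D,U$. The function field of a prime divisor $E$ is $\kappa(E)$. For profinite groups, "perfect" means topologically perfect.

Consider the following conditions.

* **(NC)** Every prime component of $D$ contains a point of residue characteristic 2 at which $D$ has normal crossings.
* **(GI)** For every $X'$, every prime component of $D'$ has geometrically integral generic fibre over $\mathbb Q$.

An argument of T. Saito [I, Appendix], generalized in [BC, Prop. 9.3.6] and [Y, Prop. 1.3], gives $K=1$ if each component has normal crossings points in *every* residue characteristic. The best general result that uses only the prime 2 is the following.

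**Theorem (Yamaguchi [Y, Thm. 2.5]).** *Under (NC) and (GI), the group $K$ is perfect. Hence $\pi_1(U)^{\rm solv}\cong\pi_1(X)^{\rm solv}$.*

Earlier, Shimizu and Yamaguchi [SY] treated a union $D$ of $s$ sections of $\mathbb P^1_{\mathbb Z}$. They proved that $\pi_1(U)^{\rm solv}=1$ if and only if $D$ has normal crossings above 2. They conjectured that this condition even implies $\pi_1(U)=1$. They proved the conjecture for $s\notin\{3,4,5,6\}$, and under further hypotheses they excluded certain quotients $\mathrm{PSL}_2(q)$. To my knowledge, no pair satisfying (NC) and (GI) with $K\ne1$ was known.

### 1.2. New results

An element $\tau$ of a finite group $N$ is *rational in $N$* if it is $N$-conjugate to $\tau^a$ for every $a$ prime to its order.

**Theorem A.** *Let $G$ be a finite group and $N$ a normal subgroup. The following are equivalent.*

1. *$N$ is generated by elements of odd order that are rational in $N$.*
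2. *There are a pair satisfying (NC) and (GI) and a continuous surjection $q:\pi_1(U)\to G$ with $q(K)=N$.*
3. *Statement (2) holds with $q$ an isomorphism, with $X$ smooth, quasi-projective and surjective over $\mathbb Z$, and with $D$ smooth over $\mathbb Z$.*

A rational element of odd order is conjugate to its square, so it is a commutator. Thus (2)$\Rightarrow$(1) contains Yamaguchi's theorem. The equivalence settles the extension problem under his hypotheses: connected $G$-coverings of $U$ extend to étale coverings of $X$ for all such pairs *if and only if* $G$ has no nontrivial normal subgroup as in (1).

**Corollary A′.** *Let $\mathcal C$ be the class of finite groups whose composition factors are all cyclic or of the form $\mathrm{PSL}_2(3^{2f+1})$ with $f\ge1$. Under (NC) and (GI), the map $\pi_1(U)\to\pi_1(X)$ induces an isomorphism on maximal pro-$\mathcal C$ quotients.*

*No further simple group can be allowed. Every finite simple group outside $\mathcal C$ is $\pi_1(U)$ for some such pair with $\pi_1(X)=1$.*

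The schemes constructed for Theorem A are not proper. However, the kernel can be nontrivial already on $\mathbb P^1_{\mathbb Z}$. Write $D_\lambda$ for the section through $\lambda\in\mathbb P^1(\mathbb Q)$. For $\lambda\in\mathbb Q^\times$ put
$$U_\lambda=\mathbb P^1_{\mathbb Z}\setminus(D_0\cup D_\lambda\cup D_\infty).$$
The three sections are pairwise disjoint above a prime $\ell$ exactly when $\lambda$ is an $\ell$-adic unit.

**Theorem B.**

1. *For $\lambda=-21^{14}\,11^{22}/5^{25}$, the group $\pi_1(U_\lambda)$ surjects onto $A_{25}$. The Shimizu–Yamaguchi conjecture is false for each $s\in\{3,4,5,6\}$.*
2. *Let $S$ be any finite set of primes. For infinitely many $n$ there is $\lambda\in\mathbb Q^\times$, a unit at every prime of $S$, such that $\pi_1(U_\lambda)$ surjects onto $A_n$.*

So no finite set of primes can replace the set of all primes in Saito's theorem. Section 6 shows, using a theorem of Chenal, that $K$ can even be infinite under (NC) and (GI).

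Next we weaken the hypotheses for perfectness. The model is Stickelberger's congruence for discriminants. A *discriminant divisor* is a nonzero reduced effective Cartier divisor $\operatorname{div}(\delta)$, where $\delta$ is a section of the square of a line bundle and is Zariski locally a square modulo 4. Consider these conditions.

* **(RU)** For every $X'$ and every prime component $E'$ of $D'$, the field $\kappa(E')$ contains no root of unity of odd order $>1$.
* **(St)** Every prime component $E$ of $D$ has a point $x$ with the following property. In the factorial ring $A=\mathcal O^{\rm sh}_{X,x}$, some prime element $\varpi$ defining a branch of $E$ divides no squarefree $\delta\in A$ that is invertible outside $D$ and is a square modulo $4A$.

**Theorem C.** *Let $(X,D)$ be a pair satisfying (RU).*

1. *If (St) holds, then $K$ is perfect.*
2. *If $X$ is normal, then $K$ is perfect if and only if no $X'$ carries a discriminant divisor supported on $D'$.*

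*Moreover, (RU) is strictly weaker than (GI), and (St) is strictly weaker than (NC).*

For hyperplane arrangements the criterion becomes linear algebra over $\mathbb F_2$. Proposition 5.2 replaces the sufficient condition in [Y, Cor. 2.7] by a necessary and sufficient one, in all dimensions.

## 2. Standard facts

We use the following facts about a pair $(X,D)$. Note that $(X',D')$ is again a pair, with the same kernel $K$.

**(F1)** The scheme $U$ is connected and $\pi_1(U)\to\pi_1(X)$ is surjective. The group $K$ is the closed normal subgroup generated by the inertia groups of the prime components of $D$. This is Zariski–Nagata purity; see [Y, Lemma 1.1].

**(F2)** Suppose a component $E$ contains a normal crossings point of $D$ of residue characteristic $p$. Then its inertia group in any finite quotient of $\pi_1(U)$ has order prime to $p$. This is the absolute Abhyankar lemma [SGA1, XIII, Prop. 5.2]; see [Y, Lemma 1.2].

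**(F3)** The inertia group of $E$ in a finite quotient $G$ of $\pi_1(U)$ is cyclic. Let $\tau$ be a generator and $e$ its order. Then $\tau$ is $G$-conjugate to $\tau^a$ for every
$$a\in\operatorname{Gal}(\kappa(E)(\mu_e)/\kappa(E))\subset(\mathbb Z/e)^\times.$$
Indeed, $\kappa(E)$ has characteristic 0, and the decomposition group acts on tame inertia through the cyclotomic character.

**(F4)** The schemes $\operatorname{Spec}\mathbb Z$, $\mathbb A^d_{\mathbb Z}$ and $\mathbb P^d_{\mathbb Z}$ are simply connected [Y, Example 1.4].

## 3. Proof of Theorem A

The implication (3)$\Rightarrow$(2) is trivial.

### 3.1. The implication (2)$\Rightarrow$(1)

This is the classical branch cycle argument, used for $\mathbb P^1_{\mathbb Z}$ in [SY, Prop. 3.3]. We apply it on a covering of $X$.

The open subgroup $q^{-1}(N)$ contains $K$, so it equals $\pi_1(U')$ for some $X'$. By (F1) for $(X',D')$, the group $N=q(K)$ is generated by the conjugates of the inertia groups $\langle\tau\rangle\subset N$ of the components $E'$ of $D'$.

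Since $X'\to X$ is étale, each such group is also an inertia group of a component of $D$. It therefore has odd order $e$, by (NC) and (F2).

By (GI), $\mathbb Q$ is algebraically closed in $\kappa(E')$. Hence $\operatorname{Gal}(\kappa(E')(\mu_e)/\kappa(E'))=(\mathbb Z/e)^\times$. Applying (F3) to $\pi_1(U')\to N$ shows that $\tau$ is rational in $N$. ∎

### 3.2. The implication (1)$\Rightarrow$(3)

We start from the familiar quotient of the free locus of a linear representation. We then add boundary divisors by weighted blow-ups.

**Step 1: the scheme $U$.** Let $M=\mathbb Z[G]^2$ and $V=\operatorname{Spec}\operatorname{Sym}M\cong\mathbb A^d_{\mathbb Z}$, where $d=2|G|$. For $g\neq1$, the fixed scheme $V^g$ is a linear subspace of codimension at least $|G|\ge2$ in every fibre. We also have:

$(*)$ If $C$ is a subgroup and $g\notin C$, then no fibre of $V^C$ is contained in $V^g$.

Indeed, the indicator vector of $C$ has stabilizer exactly $C$ in every characteristic.

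Put $V^\circ=V\setminus\bigcup_{g\ne1}V^g$. By purity and (F4), $V^\circ$ is simply connected. The group $G$ acts freely on it. Thus $U=V^\circ/G$ is smooth and surjective over $\mathbb Z$, and $\pi_1(U)\cong G$.

**Step 2: a blow-up.** Let $r$ be the odd part of $|N|$, and let $R=\mathbb Z[1/r,\zeta_r]\subset\overline{\mathbb Q}$. This ring is finite étale and Galois over $\mathbb Z[1/r]$, with group $\Gamma=(\mathbb Z/r)^\times$.

Let $\mathcal P$ be the set of all $\alpha=(C,\chi)$ such that

* $C\ne1$ is a cyclic subgroup of $N$ generated by an element of odd order that is rational in $N$, and
* $\chi:C\to R^\times$ is a faithful character.

The group $G\times\Gamma$ acts on $\mathcal P$, by conjugation and through the values of $\chi$. Rationality gives
$$\Gamma\alpha\subset N\alpha\qquad(\alpha\in\mathcal P).\tag{3.1}$$

Fix $\alpha=(C,\chi)$ and put $e=|C|$. Then $M_R=\bigoplus_{w=0}^{e-1}M_w$, where $C$ acts on $M_w$ by $\chi^w$. Each $M_w$ is free of positive rank, because $M$ is free over $\mathbb Z[C]$. Grade $R[V]=\operatorname{Sym}M_R$ by giving $M_w$ weight $w$.

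Let $v_\alpha$ be the valuation that assigns to a polynomial its lowest weight. Let $J_\alpha$ be the ideal spanned by the homogeneous elements of weight at least $e$. Its zero set is $V^C_R$. The group $G\times\Gamma$ permutes the $v_\alpha$ and the $J_\alpha$ compatibly with its action on $\mathcal P$.

The product $J=\prod_\alpha J_\alpha$ is therefore $G\times\Gamma$-stable. By Galois descent it is generated by the $G$-stable ideal $J_0=J\cap\mathbb Z[V]$, whose zero set misses $V^\circ$. Let $\widetilde V$ be the blow-up of $V$ along $J_0$. It is an integral quasi-projective $G$-scheme containing $V^\circ$. By flat base change, $\widetilde V_R$ is the blow-up of $V_R$ along $J$.

**Step 3: charts.** For $\alpha$ as above, choose a homogeneous basis $x_1,\dots,x_d$ of $M_R$, with weights $w_j$ and $w_1=1$. Put $y=x_1$ and $z_j=x_j/y^{w_j}$ for $j\geq2$.

The ideal $J_\alpha$ contains $y^e$ and each $y^{e-w_j}x_j$. Every monomial of weight at least $e$ is divisible by $y^e$ in $R[y,z_2,\dots,z_d]$. Hence
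$$R[V][J_\alpha/y^e]=R[y,z_2,\dots,z_d].$$
The spectrum of this ring is thus a chart of the blow-up along $J_\alpha$. The group $C$ acts on $y$ by $\chi$ and fixes the $z_j$.

Remove from this chart the hyperplanes $z_j=0$ and the preimages of all $V^g$ with $g\notin C$. Call the resulting $C$-stable open set $T_\alpha$, and put $H_\alpha=T_\alpha\cap\{y=0\}$. These schemes have the following properties.

* **(a)** *$H_\alpha$ is dense in every fibre of $\{y=0\}\cong\mathbb A_R^{d-1}$.* This follows from $(*)$, since $\{y=0\}$ maps onto $V_R^C$. The order of vanishing along $H_\alpha$ is $v_\alpha$.

* **(b)** *$T_\alpha\setminus H_\alpha\subset V_R^\circ$.* Indeed, for $1\ne g\in C$ the element $\chi(g)-1$ is a unit of $R$, so $V_R^g\subset\{y=0\}$.

* **(c)** *$T_\alpha$ is an open subscheme of $\widetilde V_R$.* It suffices to show that each $J_\beta$, with $\beta=(C',\chi')$, becomes invertible on $T_\alpha$. If $C'\not\subset C$, it becomes the unit ideal. If $C'\subset C$, the $x_j$ are homogeneous for the grading attached to $\beta$. Then $J_\beta$ is generated by monomials in the $x_j$, so on $T_\alpha$ it is generated by a power of $y$.

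* **(d)** *Every geometric point of $H_\alpha$ has stabilizer exactly $C$ in $G$.* It is fixed by $C$, and its image in $V$ is fixed by no element outside $C$.

**Step 4: the pair.** Let $Y\subset\widetilde V$ be the union of $V^\circ$ and all $G$-translates of the images of the $T_\alpha$ under the étale map $\widetilde V_R\to\widetilde V$. This is a $G$-stable open subscheme. Give $F=Y\setminus V^\circ$ its reduced structure. It lies over $\mathbb Z[1/r]$.

The scheme $Y_R$ is covered by $V_R^\circ$ and the $G\times\Gamma$-translates of the $T_\alpha$. So $Y$ is smooth over $\mathbb Z$, and $F$ is a smooth relative divisor.

Let $F_\alpha$ be the closure of $H_\alpha$ in $Y_R$. Since $Y_R$ is separated, a prime divisor on it is determined by its valuation. Hence $\gamma F_\alpha=F_{\gamma\alpha}$ for $\gamma\in G\times\Gamma$, and the $F_\alpha$ are all the irreducible components of $F_R$.

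Let $X=Y/G$, which is quasi-projective, and let $D$ be the reduced image of $F$. Then $X\setminus D=U$. By (d), the map $T_\alpha/C\to X_R$ is étale along the image of $H_\alpha$ [SGA1, V, §2]. Moreover, $T_\alpha/C$ is open in $\operatorname{Spec}R[y^e,z_2,\dots,z_d]$. So $X$ is smooth over $\mathbb Z$, and $D$ is a smooth relative divisor with étale-local equation $y^e$.

Since $r$ is odd, (a) shows that every component of $D$ has points of characteristic 2. Thus (NC) holds.

By (d), the inertia groups of $V^\circ\to U$ along $D$ are exactly the groups $C$ occurring in $\mathcal P$. They generate $N$ by hypothesis. So $K=N$ by (F1).

**Step 5: condition (GI).** We now have $\pi_1(X)=G/N$. The universal covering of $X$ is therefore the normalization of $X$ in $V^\circ/N$, which is $Y/N$.

By (a), the irreducible components of $F_{\overline{\mathbb Q}}$ are the $F_\alpha\otimes_R\overline{\mathbb Q}$. The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes them through $\Gamma$. By (3.1), it preserves the image of each of them in $(Y/N)_{\overline{\mathbb Q}}$.

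Hence every boundary component of $Y/N$ has geometrically irreducible generic fibre. This fibre is also geometrically reduced, as the characteristic is 0. Every boundary component of any other $X'$ is the image of a boundary component of $Y/N$. So (GI) holds. ∎

### 3.3. Proof of Corollary A′

Powers and homomorphic images of rational elements are rational. A cyclic group has no nontrivial rational element of odd order.

The same is true of $\mathrm{PSL}_2(3^{2f+1})$. It suffices to consider elements of odd prime order $\ell$. If $\ell\ge5$, such an element $\tau$ is semisimple, and the only powers of $\tau$ conjugate to it are $\tau^{\pm1}$. If $\ell=3$, it is unipotent. It is then not conjugate to its inverse, because $-1$ is not a square in $\mathbb F_{3^{2f+1}}$.

Let $q:\pi_1(U)\to G$ be a surjection with $G\in\mathcal C$. If $q(K)\ne1$, then $q(K)$ has a simple quotient, which is a composition factor of $G$. By Theorem A this quotient is generated by rational elements of odd order, a contradiction. This proves the first assertion.

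By Navarro and Tiep [NT, Thm. 11.1], every nonabelian finite simple group other than the groups $\mathrm{PSL}_2(3^{2f+1})$ contains a rational element of order 3 or 5. The conjugates of that element generate the group. Now apply Theorem A with $G=N$. ∎

Only this last paragraph depends on the classification of finite simple groups.

## 4. Proof of Theorem B

Over $\mathbb C$, the polynomials below are well-known Shabat polynomials of trees of diameter four; compare [LZ, Ch. 2]. The point here is an arithmetic choice of parameters that removes all vertical ramification.

**Lemma 4.1.** *Let $k=d+1$ be an odd prime and let $m>k$ be a prime. Write $n=m^d=a+db$ with positive integers $a,b$ such that $m\nmid b$. Let $c$ be an integer prime to $m$ such that*
$$Q(x)=\sum_{j=0}^d\binom dj\frac{m^jc^{d-j}}{a+jb}\,x^j$$
*has integer coefficients. Put $f=x^aQ^b$ and $\lambda=f(-c/m)$. Then*
$$\lambda=\Bigl(-\frac cm\Bigr)^a\left(\frac{c^d\,b^d\,d!}{\prod_{j=0}^d(a+jb)}\right)^{b},\tag{4.1}$$
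*and $\pi_1(U_\lambda)$ surjects onto $A_n$.*

*Proof.* The polynomial $Q$ is monic, so $f\in\mathbb Z[x]$ is monic of degree $n$. By construction $aQ+bxQ'=(mx+c)^d$. Hence
$$f'=x^{a-1}Q^{b-1}(mx+c)^d.\tag{4.2}$$
Formula (4.1) follows from the identity
$$\sum_{j=0}^d\binom dj\frac{(-1)^j}{z+j}=\frac{d!}{z(z+1)\cdots(z+d)}$$
at $z=a/b$. In particular $Q(-c/m)\neq0$. A multiple root of $Q$ would be a root of $mx+c$, so $Q$ is separable. Also $Q(0)\ne0$.

*The covering is étale.* The number $u=m^n\lambda$ is an integer congruent to $(-c)^n$ modulo $m$. So $\lambda=u/m^n$ is in lowest terms, and
$$U_\lambda=\operatorname{Spec}\mathbb Z\Bigl[t,\frac1{t(m^nt-u)}\Bigr].$$
Since $d$ is even, $n\equiv1\pmod 8$. Using (4.2) and $n^n=(m^n)^d$, we obtain
$$\operatorname{disc}_x(f(x)-t)=n^n\prod_{f'(\xi)=0}(f(\xi)-t)=t^{\,n-k}(m^nt-u)^d,\tag{4.3}$$
where the roots $\xi$ are counted with multiplicity. This is a unit on $U_\lambda$. So $f(x)=t$ defines a finite étale covering of $U_\lambda$ of degree $n$.

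*Its monodromy group is $A_n$.* Both exponents in (4.3) are even, so the monodromy group lies in $A_n$. It contains the monodromy group $H$ of $f$ over $\mathbb C$. The group $H$ is transitive. It is generated by the local monodromy $\sigma_0$ at $0$, which has cycle lengths $a,b,\dots,b$, and the local monodromy $\sigma_\lambda$ at $\lambda$, which is a single $k$-cycle.

Suppose $H$ has a nontrivial system of blocks. Both the size and the number of the blocks are multiples of $m$. Since $\sigma_\lambda$ moves only $k<m$ points, it preserves every block. So $\sigma_0$ permutes the blocks transitively. All its cycle lengths are then divisible by $m$, contradicting $m\nmid b$.

Thus $H$ is primitive. By Jordan's theorem [W, Thm. 13.9], a primitive group of degree $n$ that contains a cycle of prime length at most $n-3$ contains $A_n$. ∎

**Proof of Theorem B(1).** Take $d=2$, $m=5$, $a=3$, $b=11$ and $c=21$. Then
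$$f=x^3(x^2+15x+147)^{11},\qquad f'=x^2(x^2+15x+147)^{10}(5x+21)^2,$$
$$\operatorname{disc}_x(f-t)=t^{22}\bigl(5^{25}t+21^{14}11^{22}\bigr)^2 .$$
Lemma 4.1 gives the surjection onto $A_{25}$. As $\lambda$ is a 2-adic unit, the three sections are disjoint above 2.

Now add one, two or all three of the sections $D_2$, $D_{1/2}$, $D_{\lambda+2}$. Above 2, each of them meets exactly one of the other sections, and does so transversally. So the divisor still has normal crossings above 2. The fundamental group of its complement surjects onto $\pi_1(U_\lambda)$. This covers $s=4,5,6$. ∎

**Proof of Theorem B(2).** Choose an odd prime $k\notin S$. Put $d=k-1$ and $L=d!\prod_{\ell\in S}\ell$, so that $L$ is prime to $k$. Let $m>kL$ be any prime. Choose $1\le b\le L$ with $kb\equiv m^d\pmod L$, and put $a=m^d-db$.

Then $a>0$, the integer $b$ is prime to $mL$, and $a\equiv b\pmod L$. For $\ell\in S$ and $0\le j\le d$ we have $v_\ell(j+1)<v_\ell(L)$. Therefore
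$$v_\ell(a+jb)=v_\ell(j+1).\tag{4.4}$$

Let $c$ be the prime-to-$S$ part of $\prod_{j<d}(a+jb)$. It is prime to $m$, because $a+jb\equiv-(d-j)b\not\equiv0\pmod m$ for $j<d$.

The coefficients of $Q$ are integral at the primes outside $S$, by the choice of $c$. They are integral at the primes of $S$ by (4.4) and the identity
$$\frac1{j+1}\binom dj=\frac1k\binom k{j+1}.$$
So Lemma 4.1 applies with $n=m^d$.

For $\ell\in S$, (4.4) gives $v_\ell\bigl(\prod_{j=0}^d(a+jb)\bigr)=v_\ell(k!)=v_\ell(d!)$. By (4.1), $\lambda$ is an $\ell$-adic unit. There are infinitely many choices of $m$. ∎

## 5. The criterion for perfectness

**Lemma 5.1.** *Let $A$ be a regular local ring with fraction field of characteristic 0. Let $B$ be its integral closure in a quadratic field extension. Then $B\cong A[z]/(z^2+hz-g)$ for some $g,h\in A$.*

*If all ramified primes of height one have residue characteristic 0, then $h^2+4g$ is squarefree, and its prime divisors are exactly those primes.*

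*Proof.* The $A$-module $B$ is finite and reflexive. So it is locally free on an open set $\Omega\subset\operatorname{Spec}A$ whose complement has codimension at least 3. On $\Omega$, the quotient $B/A$ is a line bundle. It is trivial because $A$ is factorial.

Since $A$ has depth at least 3 along the complement of $\Omega$, we have $H^1(\Omega,\mathcal O)=0$. Hence $B|_\Omega=\mathcal O\oplus\mathcal Oz$. Taking sections over $\Omega$ gives $B=A\oplus Az$.

The discriminant $h^2+4g$ has valuation 0 at unramified primes of height one, and valuation 1 at tamely ramified ones. ∎

### Proof of Theorem C

The group $K$ is the intersection of the groups $\pi_1(U')$ over all Galois coverings $X'$. Hence, for each prime $p$,
$$H^1(K,\mathbb Z/p)=\varinjlim H^1(\pi_1(U'),\mathbb Z/p).$$
By (F1), $K$ therefore fails to be perfect exactly when, for some $p$ and some $X'$, a character $\pi_1(U')\to\mathbb Z/p$ is ramified along a component $E'$ of $D'$. In that case (F3) gives $\mu_p\subset\kappa(E')$, and (RU) forces $p=2$. We have shown:

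$(**)$ *$K$ is not perfect if and only if some $U'$ has an étale double covering ramified along a component of $D'$. One may take $X'$ Galois over $X$.*

**Part (1).** Suppose there is such a double covering, with $X'$ Galois, ramified along a component $E'$ above $E$. Take $x$, $A$ and $\varpi$ as in (St).

The map $\operatorname{Spec}A\to X$ lifts to $X'$. The deck group acts transitively on the components above $E$. So we may choose the lift to send the generic point of $V(\varpi)$ to that of $E'$.

The lift is a strict localization of $X'$, so it preserves ramification indices. The pulled-back double covering is thus ramified at $\varpi$ and étale outside $D$. Lemma 5.1 now gives an element $\delta=h^2+4g$ that contradicts (St).

**Part (2).** We may assume $D\ne0$. Then each $X'$ is normal and integral, with function field of characteristic 0.

Given a double covering as in $(**)$, let $\mathcal B$ be the integral closure of $\mathcal O_{X'}$ in it. The algebra $\mathcal B$ is étale over $U'$. By Lemma 5.1, it is also locally free at the points of $D'$. Its discriminant is a section of $(\mathcal B/\mathcal O)^{\otimes-2}$, locally of the form $h^2+4g$. By Lemma 5.1 again, this section defines a discriminant divisor supported on $D'$.

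Conversely, let $\operatorname{div}(\delta)$ be such a divisor. The local expressions for $\delta$ differ by squares of units. So adjoining $\sqrt\delta$ gives a well-defined quadratic extension of the function field, ramified along $\operatorname{div}(\delta)$. Write $\delta=h^2+4g$ locally. The normalization of $U'$ in this extension is then given by $z^2+hz-g=0$, and it is étale because $\delta$ is a unit on $U'$. Now apply $(**)$.

**(St) is strictly weaker than (NC).** Let $x\in E$ be a normal crossings point of characteristic 2, and let $\varpi$ define a branch of $E$. An element $\delta=h^2+4g$ violating (St) would define a double covering of $\operatorname{Spec}A\setminus D$ ramified along $\varpi$. This contradicts (F2), applied to $\operatorname{Spec}A$. So (NC) implies (St).

For strictness, take the three lines in $\mathbb P^2_{\mathbb Z}$ with equations
$$x_0,\qquad x_0+2x_1,\qquad x_0+2x_2.$$
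All three equations lie in the ideal $(2,x_0)$ of height two. So $D$ has no normal crossings point of characteristic 2.

Consider the generic point of $V(2,x_0)$. There, a unit times a product of one or three of the equations is not a square modulo 2. Any two of the lines cross normally there. By the preceding argument, a unit times a product of two of the equations is not a square modulo 4. So (St) holds.

**(RU) is strictly weaker than (GI).** Clearly (GI) implies (RU). Suppose instead that each component $E$ is finite of odd degree over $\mathbb Z$, as for a horizontal curve of odd degree in $\mathbb P^1_{\mathbb Z}$.

For every odd prime $p$, the number field $\kappa(E)$ has a place above $p$ with odd ramification index. The extension $\kappa(E')/\kappa(E)$ is unramified at all finite places, so $\kappa(E')$ has such a place too. Hence $\zeta_p\notin\kappa(E')$, and (RU) holds. But (GI) fails as soon as some degree exceeds 1. ∎

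### Hyperplane arrangements

Let $D$ be a sum of distinct hyperplanes $V(\ell_i)\subset\mathbb P^n_{\mathbb Z}$, where the $\ell_i$ are primitive integral linear forms. Partition the $\ell_i$ into classes $\nu$ according to their reduction modulo 2.

In each class choose a member $\ell_\nu$, and write the members as $\ell_i=\ell_\nu+2m_i$. Let $s_\nu$ be the size of the class. Let $d_\nu$ be the dimension of the span of the $\bar m_i$ in $\mathbb F_2^{n+1}/\langle\bar\ell_\nu\rangle$. Put
$$\rho=\sum_\nu(s_\nu-1-d_\nu).$$

**Proposition 5.2.** *We have $\pi_1(U)^{\rm ab}\cong(\mathbb Z/2)^\rho$. In particular, $\pi_1(U)^{\rm solv}=1$ if and only if $\rho=0$.*

*Proof.* By (F1), (F3) and (F4), the abelianization is killed by 2. By purity, its characters correspond to the square classes $\delta$ of the function field for which $\sqrt\delta$ is unramified at every prime divisor of $U$.

Such a class has even valuation at all these divisors. It therefore has a unique representative
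$$\delta=(-1)^\epsilon\prod_{i\in I}(\ell_i/x_0),\qquad \epsilon\in\{0,1\},\quad |I|\text{ even}.$$
The only remaining condition is at the local ring $\mathcal O$ of the generic point of $\mathbb P^n_{\mathbb F_2}$. By Lemma 5.1 and the equation $z^2+hz-g=0$, the unit $\delta$ is unramified there exactly when it is a square modulo $4\mathcal O$.

Being a square modulo 2 forces every $|I\cap\nu|$ to be even. In that case $\delta$ is congruent modulo 4 to the square of a unit times $1+2\phi$, where
$$\phi=\epsilon+\sum_\nu\frac{M_\nu}{\ell_\nu},\qquad M_\nu=\sum_{i\in I\cap\nu}m_i .$$
If $1+2\phi\equiv h^2\pmod 4$, then $h\equiv1\pmod2$, and so $h^2\equiv1\pmod 4$. The condition is therefore $\bar\phi=0$.

Considering poles, this requires $\bar M_\nu\in\langle\bar\ell_\nu\rangle$ for every $\nu$. When that holds, exactly one value of $\epsilon$ works. Finally, the subsets of the class $\nu$ that have even size and sum zero modulo $\bar\ell_\nu$ form an $\mathbb F_2$-space of dimension $s_\nu-1-d_\nu$. ∎

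For $n=1$ this recovers [SY, Thm. 2.6]. In general it allows up to $n+1$ hyperplanes with the same reduction modulo 2, whereas (NC) allows at most two.

## 6. The kernel can be infinite

Chenal [C, Thm. 1.1] constructed a proper regular integral arithmetic surface over $\mathbb Z$ that has a section and an infinite fundamental group. That preprint is used only in this section.

**Proposition 6.1.** *There is a pair satisfying (NC) and (GI) for which $K$ is infinite. Moreover, $X$ and all components of $D$ can be taken smooth, of finite type and surjective over $\mathbb Z$.*

*Proof.* Let $Z$ be the smooth locus of Chenal's surface. It is quasi-projective, contains the section, and has infinite fundamental group. By (F4), every connected finite étale covering of $Z$, including $Z$ itself, has a section. Its generic fibre is therefore geometrically integral.

Let $f:\mathbb P^1_{\mathbb Z}\to\mathbb P^1_{\mathbb Z}$ be the finite flat map of degree 25 from Theorem B(1). Let $X\to\mathbb P^1_{\mathbb Z}$ be the Weil restriction of $Z\times\mathbb P^1_{\mathbb Z}$ along $f$. This morphism is smooth and of finite type [BLR, §7.6], and it has a section. Its geometric fibres in characteristic 0 are products of jet schemes of a smooth irreducible curve, so they are irreducible. In particular $X$ is integral.

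Let $D$ be the preimage of $D_0+D_\lambda+D_\infty$. Its three components are smooth over $\mathbb Z$ and disjoint above 2, so (NC) holds. Each component has a section over $\mathbb Z$, so (GI) holds by the argument just used for $Z$.

Let $W\to U_\lambda$ be the Galois $A_{25}$-covering. Then $U\times_{U_\lambda}W=W\times Z^{25}$, with $A_{25}$ permuting the factors $Z$. Let $Z'\to Z$ be a connected Galois covering with finite group $P$. Then $W\times Z'^{25}\to U$ is a connected Galois covering with group $P\wr A_{25}$.

The image $N$ of $K$ in this group is normal. The covering $W$ is ramified along the three sections and $X\to\mathbb P^1_{\mathbb Z}$ is smooth. So $N$ contains an element $\tau$ that moves some index $i$. As $g$ runs through the $i$-th copy of $P$, the commutators $[\tau,g]\in N$ are distinct. Hence $|N|\ge|P|$, and $|P|$ is unbounded. ∎
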